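\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,tikz,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\ZC}{\mathcal{Z}(\mathcal{C})}
\newcommand{\kk}{\Bbbk}
\newcommand{\one}{\mathbf{1}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\ACob}{\mathrm{ACob}_2^{\cC}}
\newcommand{\Cob}{\mathrm{Cob}}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sk}{\operatorname{Sk}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\RT}{\operatorname{RT}}

\begin{document}

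\title{A Short Construction of the Alterfold TQFT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Liu, Ming, Wang and Wu that the partition function of decorated 3-alterfolds extends to a topological quantum field theory (TQFT).
The proof rests on one cutting formula, which says that the values of the partition function form matrices that multiply under gluing.
On ordinary cobordisms these matrices are the Turaev-Viro state sums.
Two further lemmas identify this restriction with the Reshetikhin-Turaev TQFT of the Drinfeld center, without using the tube category or the known equality of the closed invariants.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{LMWW23a}, Liu, Ming, Wang and Wu attach a partition function $Z$ to closed 3-alterfolds decorated by a spherical fusion category $\cC$.
The main theorem of their sequel \cite[Theorem 4.11]{LMWW23b} extends $Z$ to a TQFT $\V$ on decorated alterfold cobordisms.
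They go on to show that on ordinary cobordisms $\V$ is both the Turaev-Viro (TV) TQFT of $\cC$ and the Reshetikhin-Turaev (RT) TQFT of the Drinfeld center $\ZC$ \cite[Theorem 5.1]{LMWW23b}.
This recovers a theorem of Turaev-Virelizier \cite{TurVir17} and Balsam-Kirillov \cite{BalKir10,Bal10}.
In this paper, we give simpler proofs of both statements, in the same generality.

The proof of the main theorem in \cite{LMWW23b} starts from the universal construction \cite{BHMV95}.
It reduces every cobordism to collar representatives, bounds their span by a morphism space of $\ZC$, and then proves that the monoidal structure map is injective and surjective.
The recent generalizations by Runkel-Wang \cite{RunWan26} and by Feng-Liu \cite{FenLiu26}, the latter building on \cite{Liu24}, also use the universal construction, collar representatives and a separate finiteness argument.

We replace these steps by a single identity, Lemma \ref{lem:cut}.
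Drawing diagrams from a fixed finite list on the two ends of a cobordism and evaluating $Z$ gives a matrix.
The identity says that gluing of cobordisms is multiplication of these matrices.
Finite dimensionality and monoidality then hold by construction, and the Drinfeld center does not appear.
The resulting functor is isomorphic to that of \cite{LMWW23b} (Proposition \ref{prop:universal}).

For the comparison with the RT TQFT, \cite{LMWW23b} uses the equivalence of the tube category with $\ZC$, bases obtained from pants decompositions, and the equality of the closed invariants proved in \cite{LMWW23a}.
We use none of these.
Instead we evaluate a ribbon graph in $\bS^3$ by lifting it off the disks along which $Z$ is computed, and we obtain the surgery formula from one fusion on a torus.

The individual tools are known, and our contribution is the shorter route through them.
Taking the image of the cylinder is the device of Turaev and Viro \cite{TurVir92}.
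State sums with free boundary are studied by Steffen and Schweigert \cite{SteSch26}, who assume independence of the skeleton and show that the moves force the state sum.
The closest precursor of Lemma \ref{lem:cut} that we know is in \cite{FenLiu26}, where the moves are applied to a cylinder and split in halves to embed the state space in a finite dimensional one.
Drilling a graph and sliding over its meridians follows Roberts \cite{Rob95}.
Ribbon graphs are replaced by tubes in \cite{KarSch93,BelDur95,BalKir10,LMWW23a}, and surgery formulas like Lemma \ref{lem:surgery} occur in \cite{Bal10,TurVir17,LMWW23a}.
The final dimension count is that of \cite[Chapter III]{Tur94} and \cite[Chapter 17]{TurVir17}.

Section 2 lists the standard facts that we use.
Section 3 recalls the partition function.
Its existence is presupposed by the main theorem, but we include the known proof, so that no result of \cite{LMWW23a,LMWW23b} is assumed.
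Section 4 proves the main theorem.
Section 5 compares $\V$ with the TV and RT TQFTs.

\section{Preliminaries}

In this section, we fix conventions.
The main theorem needs only Section \ref{sec:calculus} and the definition of a TQFT.
Manifolds are compact, oriented and smooth, and corners are rounded.
We write $\nu T$ for a regular neighborhood of $T$ and take closures of complements without comment.

\subsection{Graphical Calculus}\label{sec:calculus}

Let $\cC$ be a spherical fusion category over an algebraically closed field $\kk$ of characteristic zero, with simple objects $\Irr_\cC=\{X_0=\one,\ldots,X_r\}$.
Their dimensions $d_i$ and the global dimension $\mu=\sum_i d_i^2$ are nonzero \cite{EGNO15}.
When $\phi$ runs over a basis of $\Hom(X,Y)$, we let $\phi'$ run over the basis of $\Hom(Y,X)$ dual to it under the trace.
Semisimplicity gives
\begin{equation}\label{eq:fusion}
\id_X=\sum_i d_i\sum_{\phi:X\to X_i}\phi'\circ\phi .
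\end{equation}

For a closed surface $\Sigma$, let $\Sk(\Sigma)$ be the span of the $\cC$-diagrams on $\Sigma$, modulo isotopy and the relations of $\cC$ inside disks.
Sphericality gives an evaluation $\langle\,\cdot\,\rangle:\Sk(\bS^2)\cong\kk$.
Put $\Omega=\sum_i d_iX_i$.
An $\Omega$-colored circle bounding an empty disk equals $\mu$.
A strand next to any $\Omega$-colored circle may be replaced by its band sum with a parallel copy of that circle.
This is the \emph{handle slide}: one fuses the strand with the circle by \eqref{eq:fusion} and unfuses along the complementary arc.

\subsection{Drinfeld Center}

An object $Y$ of $\ZC$ carries a half-braiding $e_Y(W):Y\otimes W\to W\otimes Y$, drawn as a crossing with $Y$ on top.
The same picture denotes the braiding of $\ZC$.
The category $\ZC$ is modular, its global dimension is $\mu^2$, and both Gauss sums equal $\mu$ \cite[Theorem 1.2]{Mug03}.
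All ribbon graphs below are $\ZC$-colored and have no free ends.
We write $\langle G\rangle$ for the evaluation of a ribbon graph $G\subset\bS^3$.

Let $\Gamma$ be a $\cC$-diagram on $\Sigma$ and let $G\subset\Sigma\times(0,1]$ be a ribbon graph.
Projecting $G$ on top of $\Gamma$ and reading the crossings as half-braidings gives an element $G*\Gamma\in\Sk(\Sigma)$.
By the axioms of the center, it depends only on the isotopy class of $G$ and the class of $\Gamma$.
In particular, handle slides may be performed underneath strands of $G$.
On a sphere the two layers can be moved apart, so
\begin{equation}\label{eq:factor}
\langle G*\Gamma\rangle=\langle G\rangle\langle\Gamma\rangle .
\end{equation}

The forgetful functor $\ZC\to\cC$ has the adjoint $I(X)=\bigoplus_iX_i\otimes X\otimes X_i^*$.
The component of $e_{I(X)}(W)$ from the $i$-th to the $j$-th summand is
\begin{equation}\label{eq:induction}
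d_i\sum_{\phi:X_i\to W\otimes X_j}\phi\otimes\id_X\otimes\phi',
\end{equation}
where $\phi'$ is bent into a morphism $X_i^*\otimes W\to X_j^*$.
This is \cite[Theorem 2.3]{BalKir10}, up to rescaling the summands.
By adjunction, a simple $Y\in\ZC$ occurs $\dim\Hom_\cC(X,Y)$ times in $I(X)$.
Hence, in the Grothendieck group of $\ZC$ with coefficients in $\kk$,
\begin{equation}\label{eq:omega}
\sum_id_i\,I(X_i)=\sum_{Y\in\Irr_{\ZC}}d_Y\,Y=:\Omega_{\mathcal Z}.
\end{equation}

\subsection{Topological Quantum Field Theory}

By a TQFT we mean a symmetric monoidal functor from a cobordism category to the category $\Vect$ of finite dimensional vector spaces \cite{Ati88}.
Let $\Cob$ be the category of closed surfaces and 3-cobordisms.
Let $\Cob^{\mathrm{gr}}$ have the same objects, with cobordisms containing ribbon graphs as morphisms.
For any TQFT $\tau$ on either category, the bent cylinder pairs $\tau(F)$ and $\tau(-F)$ perfectly, and
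\begin{equation}\label{eq:trace}
\dim\tau(F)=\tau(F\times\bS^1).
\end{equation}

Since the Gauss sums of $\ZC$ equal $\mu$, the Reshetikhin-Turaev construction with the square root $\mu$ of the global dimension has no anomaly.
It gives a TQFT $\RT=\RT_{\ZC}$ on $\Cob^{\mathrm{gr}}$ with the following properties \cite[Chapters II and IV]{Tur94}.
\begin{itemize}
\item[(R1)] If $M$ is obtained by surgery on an $n$-component framed link $L\subset\bS^3$, and $G$ is a ribbon graph in the complement of $L$, then
\[
\RT(M;G)=\mu^{-n-1}\langle G\cup L_{\Omega_{\mathcal Z}}\rangle ,
\]
where the subscript is the color of every component of $L$.
\item[(R2)] The space $\RT(F)$ is spanned by the vectors of the morphisms $\emptyset\to F$ of $\Cob^{\mathrm{gr}}$.
\end{itemize}

\section{Alterfolds and the Partition Function}

In this section, we recall the function that the main theorem extends.

\begin{definition}[Decorated 3-Alterfold]
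A closed decorated 3-alterfold $(M,\Sigma,\Gamma)$ consists of a closed 3-manifold $M$, a closed surface $\Sigma$ dividing $M$ into an $A$-region and a $B$-region with common boundary $\Sigma$, and a $\cC$-diagram $\Gamma$ on $\Sigma$.
The diagram is read from the $B$-side.
\end{definition}

The partition function depends only on the $B$-region $N$ and the diagram $\Gamma$ on $\partial N$, so we write it as $Z(N,\Gamma)$.
Every such pair occurs, since $M$ can be taken to be the double of $N$.
Each of the following moves transfers a handle from $N$ to the $A$-region.
\begin{itemize}
\item \textbf{Move 0:} Remove a ball from the interior of $N$ and multiply by $\mu^{-1}$.
\item \textbf{Move 1:} Remove a neighborhood of a proper arc whose ends miss $\Gamma$. Add an $\Omega$-colored meridian of the arc, called its \emph{belt}.
\item \textbf{Move 2:} Cut $N$ along a proper disk whose boundary is transverse to $\Gamma$. Let $X$ be the tensor product of the strands that are cut. Close them with $\phi$ on one copy of the disk and $\phi'$ on the other, and sum over a basis $\phi$ of $\Hom(\one,X)$.
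\item \textbf{Move 3:} Delete a ball component of $N$ with empty diagram.
\end{itemize}

\begin{theorem}[{\cite[Theorem 3.9]{LMWW23a}}]\label{thm:Z}
There is a unique invariant $Z(N,\Gamma)\in\kk$ that is linear in $\Gamma\in\Sk(\partial N)$, is multiplicative under disjoint union with $Z(\emptyset)=1$, and is unchanged by Moves $0$--$3$.
\end{theorem}

\begin{proof}
We give the handle argument of \cite{LMWW23a,Wal21,Bar26}.
Each move induces a linear map from $\Sk$ of the old boundary to $\Sk$ of the new one.
This is clear for Move 0, and for Move 3 it is the evaluation on the sphere.
For Move 1, isotope $\Gamma$ off the ends of the arc.
Two ways of doing so differ by passing strands across an end, that is, by handle slides over the belt.
For Move 2, the morphism $\sum\phi\circ\phi'$ is the projection of $X$ onto its $\one$-isotypic part.
It is natural in $X$, so coupons, cups and caps pass across the cutting circle.
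For both moves, a relation in a disk can be isotoped away from the handle.

A handle decomposition of $N$ relative to $\partial N$ is a sequence of moves ending at $\emptyset$.
Define $Z(N,\cdot)$ as the composite map $\Sk(\partial N)\to\kk$; the stated properties force this definition.
By Cerf's theorem \cite{Cer70}, \cite[Theorem 4.2.12]{GomSti99}, two decompositions are related by isotopies of attaching maps (which include slides), interchanges of consecutive disjoint handles, and insertions or deletions of cancelling pairs.
The first two operations do not change the composite, because diagrams are taken up to isotopy and the moves are local.
A cancelling pair is attached within a disk, and we may assume that the diagram misses this disk.
A $(0,1)$-pair contributes $\mu^{-1}$ times a trivial $\Omega$-circle.
A $(1,2)$-pair cuts an $\Omega$-circle at one point, which leaves only the summand $\one$.
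A $(2,3)$-pair creates and deletes an empty sphere.
Each contribution is $1$, so $Z$ is well defined, and it is clearly multiplicative.
It is unchanged by a move, since the handle of that move can be taken as the first handle of a decomposition.
\end{proof}

On a ball, $Z$ is the evaluation $\langle\Gamma\rangle$.
Now let $T\subset N$ be a graph that meets $\partial N$ only in vertices, none of which lies on $\Gamma$.
Let $v(T)$ be the number of its interior vertices.
Removing half-balls at the boundary vertices does not change $(N,\Gamma)$.
Move 0 at the interior vertices and Move 1 along the edges then give
\begin{equation}\label{eq:drill}
Z(N,\Gamma)=\mu^{-v(T)}Z(N\setminus\nu T,\ \Gamma\cup\Omega_T),
\end{equation}
where $\Omega_T$ consists of one belt for each edge.
We call this \emph{drilling} $T$.

\section{Alterfold Topological Quantum Field Theory}

In this section, we state and prove the main theorem.

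\subsection{The Category $\ACob$}

\begin{definition}[Alterfold Cobordism Category]
An object of $\ACob$ is a decorated 2-alterfold $\bF=(F,\gamma,P)$.
Here $F$ is a closed surface, $\gamma$ is a multicurve dividing $F$ into an $A$-region and a $B$-region, and $P\subset\gamma$ is a finite set of signed points colored by objects of $\cC$.
A morphism $\M=(M,\Sigma,\Gamma):\bF_0\to\bF_1$ consists of a cobordism $M$ from $F_0$ to $F_1$, a proper surface $\Sigma$ dividing $M$ into an $A$-region and a $B$-region, and a $\cC$-diagram $\Gamma$ on $\Sigma$.
These data are transverse to $\partial M$, restrict there to $\bF_0$ and $\bF_1$, and are taken up to diffeomorphism relative to the boundary.
Composition is gluing, identities are cylinders, and the tensor product is disjoint union.
\end{definition}

\begin{theorem}\label{thm:main}
There is a TQFT $\V:\ACob\to\Vect$ whose value on every closed decorated 3-alterfold is its partition function $Z$.
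\end{theorem}

The $B$-region of an object $\bF$ is a surface $S$ with $P\subset\partial S=\gamma$.
The $B$-region of a morphism $\M:\bF_0\to\bF_1$ is a 3-manifold $N$ with $\partial N=S_0\cup\Sigma\cup S_1$.
To evaluate $Z$ on $N$, we only have to complete $\Gamma$ by diagrams on $S_0$ and $S_1$.
We now list the diagrams that we use.

\subsection{States and the Functor $\V$}

Orient $S$ as it is seen from inside a cobordism that starts at $\bF$.
Choose a triangulation of $S$ with no vertex in $P$.
Draw a coupon in each triangle, an oriented strand across each interior edge joining the two adjacent coupons, and a strand from each point of $P$ to the coupon of its triangle.
The strands at $P$ take their colors and orientations from $P$.
Given simple colors on the other strands, let $X_\Delta$ be the tensor product of the colors around a triangle $\Delta$, dualized according to orientation, and choose a basis of $\Hom(\one,X_\Delta)$.
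We make these choices once for each connected 2-alterfold and use them componentwise on disjoint unions.

\begin{definition}[State]
A state $s$ of $\bF$ assigns a simple object $s(e)$ to each interior edge $e$ and a chosen basis vector of $\Hom(\one,X_\Delta)$ to each triangle $\Delta$.
We regard $s$ as a diagram on $S$.
Reversing its strands and replacing each basis vector by its dual gives a diagram $\bar s$ on $-S$.
The weight of $s$ is
\[
w(s)=\mu^{-v}\prod_e d_{s(e)},
\]
where $v$ is the number of interior vertices.
The states form a finite set $\mathrm{St}(\bF)$.
If $S$ is empty, there is one state, of weight $1$.
\end{definition}

\begin{lemma}[Cutting Formula]\label{lem:cut}
Let $N=N_1\cup_SN_2$ be glued along a copy of $-S$ in $\partial N_1$ and a copy of $S$ in $\partial N_2$, both seen from inside.
Let $\Gamma=\Gamma_1\cup\Gamma_2$ be a diagram on $\partial N$ that crosses $\partial S$ transversely at $P$, with $\Gamma_i$ on $\partial N_i$.
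Then
\[
Z(N,\Gamma)=\sum_{s\in\mathrm{St}(\bF)}w(s)\,Z(N_1,\Gamma_1\cup\bar s)\,Z(N_2,s\cup\Gamma_2).
\]
\end{lemma}

\begin{proof}
Drill the interior vertices and interior edges of $S$, and expand the belts into simple colors $s(e)$.
By \eqref{eq:drill}, each coloring has the coefficient $\mu^{-v}\prod_ed_{s(e)}$.

What remains of a triangle $\Delta$ is a proper disk.
Its boundary crosses the belt of each interior side of $\Delta$ once, crosses $\Gamma$ at $P\cap\Delta$, and meets nothing else.
So the object read along it is $X_\Delta$.
Apply Move 2 to all these disks, using the chosen bases.

A whole neighborhood of $S$ has now been removed, and the remaining manifold is $N_1\sqcup N_2$.
An interior edge lies in two triangles.
Its belt has therefore been cut into two arcs, one on each side of $S$, and each arc joins the coupons of those two triangles.
Thus $\partial N_2$ has acquired a state $s$ and $\partial N_1$ has acquired $\bar s$.
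Every state occurs once, with coefficient $w(s)$, and the formula follows from the multiplicativity of $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For a morphism $\M:\bF_0\to\bF_1$ with $B$-region $N$ and diagram $\Gamma$, define a matrix $[\M]:\kk^{\mathrm{St}(\bF_0)}\to\kk^{\mathrm{St}(\bF_1)}$ by
\begin{equation}\label{eq:matrix}
[\M]_{t,s}=w(t)\,Z(N,\ s\cup\Gamma\cup\bar t\,).
\end{equation}
Then
\[
[\M_2\circ\M_1]=[\M_2][\M_1],\qquad [\M_1\sqcup\M_2]=[\M_1]\otimes[\M_2].
\]
The first equality is Lemma \ref{lem:cut}.
The second holds because a state of a disjoint union is a pair of states, and both $w$ and $Z$ are multiplicative.

By the first equality, $p_\bF=[\id_\bF]$ is an idempotent and $[\M]=p_{\bF_1}[\M]\,p_{\bF_0}$.
Hence
\[
\V(\bF)=\operatorname{im}p_\bF,\qquad \V(\M)=[\M]\big|_{\V(\bF_0)}
\]
is a functor to finite dimensional vector spaces.
By the second equality it is monoidal, with $\V(\emptyset)=\kk$.
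The symmetry of $\bF_0\sqcup\bF_1$ is the cylinder with its two outgoing ends interchanged.
Its matrix is $p_{\bF_0}\otimes p_{\bF_1}$ followed by the flip, so $\V$ is symmetric.
Finally, for closed $\M$ the single entry of \eqref{eq:matrix} is $Z(N,\Gamma)$.
\end{proof}

The functor of \cite{LMWW23b} sends $\bF$ to the quotient of $\kk\Hom(\emptyset,\bF)$ by the vectors that pair to zero, under $Z$, with every morphism $\bF\to\emptyset$.
We check that we have constructed the same theory.

\begin{proposition}\label{prop:universal}
The map $\M\mapsto\V(\M)$ induces an isomorphism from this quotient to $\V(\bF)$, compatible with gluing and disjoint union.
In particular, $\V$ is independent of our choices up to canonical isomorphism.
\end{proposition}

\begin{proof}
Fill the incoming end of $\id_\bF$ with $A$-colored handlebodies.
The copy of $S$ at that end becomes part of the separating surface, and we draw $s$ on it.
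This gives a morphism $\emptyset\to\bF$ whose matrix is the $s$-th column of $p_\bF$, so the map is onto.
Filling the outgoing end and drawing $\bar t$ gives a morphism $\bF\to\emptyset$ whose matrix is $w(t)^{-1}$ times the $t$-th row of $p_\bF$.
So a vector $x=p_\bF x$ is zero exactly when all morphisms $\bF\to\emptyset$ annihilate it, which identifies the kernel.
Compatibility holds because $\V$ is a monoidal functor.
\end{proof}

\section{Relation between TV TQFT and RT TQFT}

In this section, we regard $\Cob$ as the subcategory of $\ACob$ in which everything is $B$-colored.

\begin{theorem}\label{thm:comparison}
The restriction of $\V$ to $\Cob$ is isomorphic, as a symmetric monoidal functor, to $\TV_\cC$ and to $\RT_{\ZC}$.
\end{theorem}

The TV half will be immediate from \eqref{eq:matrix}.
For the RT half, we extend $\V$ to $\Cob^{\mathrm{gr}}$ and verify (R1).

Let $G$ be a ribbon graph in a cobordism $M$, and put an identity coupon on each of its annuli.
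Push a copy of $G$ slightly behind $G$.
Let $T$ be the core of this copy, with a vertex for each coupon and an edge for each band, so that $G$ lies along the front of $\partial\nu T$.
Color $\nu T$ by $A$ and the rest of $M$ by $B$, and set
\[
\V(M;G)=\mu^{-v(T)}\,\V(M,\ \partial\nu T,\ G*\Omega_T).
\]
The modification takes place in the interior of $M$, so it commutes with gluing and disjoint union.
We obtain a TQFT on $\Cob^{\mathrm{gr}}$ that extends $\V|_{\Cob}$.

\begin{lemma}\label{lem:sphere}
For every ribbon graph $G\subset\bS^3$, we have $\V(\bS^3;G)=\mu^{-1}\langle G\rangle$.
\end{lemma}

\begin{proof}
Moves 0 and 3 give $Z(\bS^3)=\mu^{-1}$, which is the case $G=\emptyset$.
Otherwise, present $G$ by a blackboard framed diagram on $\bS^2\subset\bS^3$, made connected by second Reidemeister moves.
At each crossing, apply Move 1 to a short vertical arc that joins the two tubes of $\nu T$ and misses $G$.
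Let $H$ be the resulting $A$-colored handlebody, and let $\Omega_H$ be the union of all its belts.
Performing the same moves with and without $G$ gives
\begin{equation}\label{eq:two}
\begin{aligned}
\V(\bS^3;G)&=\mu^{-v(T)}Z(\bS^3\setminus H,\ G*\Omega_H),\\
\mu^{-1}&=\mu^{-v(T)}Z(\bS^3\setminus H,\ \Omega_H).
\end{aligned}
\end{equation}

Let $H^+$ be $H$ together with an outer collar containing $G$.
We claim that $G*\Omega_H$ depends only on the isotopy class of $G$ in $H^+$.
The disks bounded by the belts cut $H$ into balls, so $H$ has a spine with one edge through each of these disks.
The complement of the spine in $H^+$ is the product of $\partial H$ with an interval, and isotopies within it preserve $G*\Omega_H$.
A generic isotopy in $H^+$ meets the spine finitely many times, each time by passing a band through an edge.
That piece of the band is then nearer to the spine than the rest of $G$.
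Its projection changes by a band sum with the meridian of the edge, running underneath the other strands.
This is a handle slide over the belt of that edge, and the claim follows.

Because of the added arcs, we may take $H^+=U\times[-1,1]$, where $U\subset\bS^2$ is a regular neighborhood of the projection of $G$.
By the claim, we may lift $G$ vertically until it lies just below $U\times\{1\}$.
The projection is connected, so the components of $\bS^2\setminus U$ are disks.
Extended across the collar, they miss the lifted $G$ and cut $\bS^3\setminus H$ into an upper and a lower ball.
Move 2 on these disks cuts only the belts.
It turns $\Omega_H$ into a linear combination of pairs of spherical diagrams $(\Gamma_+,\Gamma_-)$, and it turns $G*\Omega_H$ into the same combination of the pairs $(G*\Gamma_+,\Gamma_-)$.
By \eqref{eq:factor}, the first line of \eqref{eq:two} is $\langle G\rangle$ times the second.
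\end{proof}

\begin{lemma}\label{lem:surgery}
Let $K$ be a framed knot in a closed 3-manifold $M$, disjoint from a ribbon graph $G$.
Let $M_K$ be the result of surgery on $K$.
Then
\[
\V(M;G\cup K_{\Omega_{\mathcal Z}})=\mu\,\V(M_K;G).
\]
\end{lemma}

\begin{proof}
Let $\lambda$ and $m$ be the framing curve and the meridian on the torus that replaces $K$.
Subscripts denote colors.
If $K$ has color $Y$, this torus carries $\mu^{-1}\lambda_Y*m_\Omega$.
This expression is additive in $Y$, since the inclusions and projections of summands in $\ZC$ pass over $m_\Omega$.
We claim that for $X\in\cC$,
\begin{equation}\label{eq:torus}
\lambda_{I(X)}*m_\Omega=\mu\,\lambda_X .
\end{equation}

Expand $m_\Omega$ into simple colors $W$ and insert \eqref{eq:induction} at the crossing.
Only the terms with $i=j$ survive, because $\lambda$ is closed.
In such a term the $X$-colored curve meets nothing.
The complementary annulus contains two parallel $X_i$-colored circles, joined by a $W$-colored strand with coupons $\phi'$ and $\phi$ at its ends.
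Bending preserves the trace pairing, so \eqref{eq:fusion} for the object $X_i\otimes X_i^*$ gives
\[
\sum_{W\in\Irr_\cC}d_W\sum_\phi\;
\vcenter{\hbox{\begin{tikzpicture}
\draw[dashed] (0,0) rectangle (3,2);
\draw[blue] (0.7,0)--(0.7,2) (2.3,0)--(2.3,2) (0.7,1)--(2.3,1);
\node[draw,fill=white] at (0.7,1) {\tiny $\phi'$};
\node[draw,fill=white] at (2.3,1) {\tiny $\phi$};
\node at (1.5,1.2) {\tiny $W$};
\node at (0.42,1.7) {\tiny $X_i$};
\node at (2.58,1.7) {\tiny $X_i$};
\end{tikzpicture}}}
\;=\;
\vcenter{\hbox{\begin{tikzpicture}
\draw[dashed] (0,0) rectangle (3,2);
\draw[blue,rounded corners] (0.7,2)--(0.7,1.15)--(2.3,1.15)--(2.3,2);
\draw[blue,rounded corners] (0.7,0)--(0.7,0.85)--(2.3,0.85)--(2.3,0);
\node at (0.42,1.7) {\tiny $X_i$};
\end{tikzpicture}}}\;,
\]
where the top and bottom of each rectangle are identified.
The right side is one contractible circle, of value $d_i$.
With the coefficient $d_i$ in \eqref{eq:induction}, the sum over $i$ is $\sum_id_i^2=\mu$.
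This proves \eqref{eq:torus}.

By \eqref{eq:omega} and \eqref{eq:torus}, coloring $K$ by $\Omega_{\mathcal Z}$ amounts to removing $\nu K$ and drawing $\lambda_\Omega$ on its boundary.
In $M_K$, the curve $\lambda$ is the meridian of the new solid torus.
Drilling the core of that solid torus, as a graph with one vertex and one edge, leaves the same $B$-region with $\mu^{-1}\lambda_\Omega$ on the torus.
The lemma follows from \eqref{eq:drill}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comparison}]
We begin with $\TV_\cC$.
Let $M:F_0\to F_1$ be a cobordism, and extend the chosen triangulations of its ends to $M$.
In \eqref{eq:matrix}, drill the interior vertices and edges of $M$ and apply Move 2 to the interior triangles.
One ball remains for each tetrahedron $\sigma$.
It carries the graph $\Gamma_\sigma$ with a coupon on each face and a strand across each edge, whose evaluation is the $6j$-symbol of $\sigma$.
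Thus
\[
[M]_{t,s}=w(t)\,\mu^{-v}\sum_{c}\prod_{e}d_{c(e)}\sum_{\phi}\prod_\sigma\langle\Gamma_\sigma\rangle .
\]
Here $v$ counts the interior vertices, $c$ runs over the simple colorings of the interior edges $e$, and $\phi$ runs over the basis labels of the interior triangles.
This is the Turaev-Viro state sum \cite{TurVir92,BarWes96} with the boundary weights placed at the outgoing end.
Other placements of these weights only rescale the basis of states.
By definition, $\TV_\cC$ is the restriction of these matrices to the images of the cylinders.
Hence $\V|_{\Cob}\cong\TV_\cC$.

We turn to $\RT$.
In the situation of (R1), Lemmas \ref{lem:surgery} and \ref{lem:sphere} give
\[
\V(M;G)=\mu^{-n}\,\V(\bS^3;G\cup L_{\Omega_{\mathcal Z}})=\mu^{-n-1}\langle G\cup L_{\Omega_{\mathcal Z}}\rangle=\RT(M;G).
\]
Every closed connected pair $(M;G)$ has such a presentation, so the two TQFTs agree on all closed morphisms of $\Cob^{\mathrm{gr}}$.

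Let $E(F)$ be the vector space freely spanned by the morphisms $\emptyset\to F$ of $\Cob^{\mathrm{gr}}$.
The two TQFTs give linear maps $a:E(F)\to\V(F)$ and $b:E(F)\to\RT(F)$, and $b$ is onto by (R2).
If $a(u)=0$, then $\RT(Q)b(u)=\V(Q)a(u)=0$ for every morphism $Q:F\to\emptyset$.
By (R2) for $-F$, the functionals $\RT(Q)$ span the dual of $\RT(F)$, so $b(u)=0$.
Thus $\ker a\subset\ker b$, and
\[
\dim\V(F)\ \ge\ \operatorname{rank}a\ \ge\ \operatorname{rank}b\ =\ \dim\RT(F).
\]
The two ends are equal by \eqref{eq:trace}, since $\kk$ has characteristic zero.
So $a$ is onto and $\ker a=\ker b$, and $a(u)\mapsto b(u)$ is an isomorphism $\V(F)\to\RT(F)$.
It is natural and monoidal, because $a$ and $b$ both respect gluing and disjoint union.
Restricting to $\Cob$ completes the proof.
\end{proof}

\end{document}
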